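\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\begin{document}
\title[The Haagerup--Picioroaga Presentations]{A Short Proof of the Haagerup--Picioroaga Presentations of Thompson's Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haagerup and Picioroaga showed that one family of relations presents Thompson's group $F$, its derived group $F'$ or the intermediate group $D$, according to the range of the indices. We deduce their theorem from the standard presentation of $F$ by a short algebraic argument which treats $F'$ and $D$ together. It uses neither the normal subgroup structure of $F$ nor computations with breakpoints. It also lowers the number of generators needed for $F$ from five to four, which is the least possible.
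\end{abstract}
\maketitle

\section{Introduction}

Thompson's group $F$ can be described by dyadic piecewise linear homeomorphisms of $[0,1]$, or by generators $x_0,x_1,\dots$ and relations $x_i^{-1}x_jx_i=x_{j+1}$ for $i<j$. Between $F$ and its derived group $F'$ lies the group $D$ of elements that are trivial near $1$, which P.~Jolissaint used in his study of the factor $\mathcal L(F)$ (see \cite{Jol}).

In \cite{HP}, U.~Haagerup and G.~Picioroaga presented all three groups by a row of generators in which non-adjacent generators commute and any three consecutive ones $a,b,c$ satisfy $abc=bcab$. They applied this to the cost of $F'$ and to the operator algebras of $F$ and $F'$. For $F$, their proof combines a truncated form of the standard presentation with the theorem that proper quotients of $F$ are abelian. For $F'$ and $D$ it passes to the real line, exhausts each group by rescaled copies of $F$, and matches the generators of these copies breakpoint by breakpoint.

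The simplest earlier approach known to us, and the closest to ours, is an algebraic sketch for $F'$ in \cite[Remark 3.2]{HP}, which came from discussions with M.~Brin. It considers the subgroup $H$ generated by the proposed generators and has two steps. The first, stated there without proof, is that each sufficiently long finite row of these generators presents the subgroup it generates. The second is that $H$ is normal. This is reduced to five conjugation computations, one of which is carried out.

We keep the generators and the substitution $x_i\mapsto g_i\cdots g_n$ of \cite{HP}, as well as the plan of proving that $H$ is normal. Our contribution is to settle each step by choosing an index larger than all those in a given word. For the first step, such a word avoids the one generator on which the finite and infinite cases differ, so nothing has to be rescaled. For the second, such a word commutes with a distant $x_N$, which gives normality without examining cases. Both arguments apply to $D$ as well. The finite case is proved by writing down two inverse homomorphisms. The only result we quote in the proof is the standard presentation of $F$.

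Section 2 recalls that presentation, Section 3 proves the theorem, and Section 4 draws two further consequences from the proof.

\section{Background}

\subsection{Notation}
We write $\N=\{0,1,2,\dots\}$ and $w^u=u^{-1}wu$. In any group,
\begin{equation}\label{comm}
uv^{-1}\text{ commutes with }w\quad\Longleftrightarrow\quad w^u=w^v.
\end{equation}

\subsection{Thompson's Groups}

\begin{definition}
$F$ is the group, under composition, of increasing piecewise linear homeomorphisms of $[0,1]$ with slopes in $2^{\Z}$ and finitely many breakpoints, all dyadic. Its commutator subgroup is $F'$. The elements equal to the identity near $1$ form the subgroup $D$.
\end{definition}

Let $x_0$ send $0,\frac12,\frac34,1$ to $0,\frac14,\frac12,1$ and be affine in between. Let $x_i$ be the identity on $[0,1-2^{-i}]$ and an affinely rescaled copy of $x_0$ on $[1-2^{-i},1]$.

\begin{proposition}[{\cite[Theorems 3.1 and 3.4]{CFP}}]\label{std}
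These elements give the presentation
\[
F=\langle x_0,x_1,x_2,\dots\mid x_j^{x_i}=x_{j+1}\text{ for }i<j\rangle .
\]
\end{proposition}

In particular $x_0$ and $x_1$ generate $F$. Write the slope of $f\in F$ at $1$ as $2^{\chi(f)}$. Then $\chi:F\to\Z$ is a homomorphism with kernel $D$, and $\chi(x_i)=1$ for all $i$.

We also need the classical fact that two relations suffice for $F$ (see \cite[Theorem 3.1]{CFP} or \cite[Section 1.3]{Belk}). We include its proof.

\begin{lemma}\label{two}
Let $b_0,b_1$ be elements of a group $K$, and put $b_{j+1}=b_j^{b_0}$ for $j\geq1$. If $b_0b_1^{-1}$ commutes with $b_2$ and $b_3$, then $x_j\mapsto b_j$ defines a homomorphism $F\to K$.
\end{lemma}

\begin{proof}
By \eqref{comm}, $b_2^{b_1}=b_3$. Conjugation by powers of $b_0$ gives $b_{j+1}^{b_j}=b_{j+2}$ for $j\geq1$. So every $b_j$ with $j\geq2$ lies in $\langle b_2,b_3\rangle$ and commutes with $b_0b_1^{-1}$. By \eqref{comm} again, $b_j^{b_1}=b_{j+1}$ for $j\geq 2$. Conjugation by powers of $b_0$ now gives $b_j^{b_i}=b_{j+1}$ for $1\leq i<j$, and for $i=0$ this holds by definition.
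\end{proof}

\section{Main result}

For a set $I$ of consecutive integers, let $G_I$ be the group with generators $(g_i)_{i\in I}$ and defining relations
\begin{gather}
g_{i-1}g_ig_{i+1}=g_ig_{i+1}g_{i-1}g_i,\label{r1}\\
g_ig_j=g_jg_i\quad\text{for }|i-j|\geq2,\label{r2}
\end{gather}
imposed whenever all the indices lie in $I$. We abbreviate $G_{\{0,\dots,n\}}$ to $G_n$. A change of variables shows what these relations mean.

\begin{lemma}\label{change}
Let $a_0,\dots,a_n$ and $g_0,\dots,g_n$ be elements of any group, related by $a_i=g_i\cdots g_n$. Equivalently, $g_i=a_ia_{i+1}^{-1}$, where $a_{n+1}=1$. Then the $g_i$ satisfy \eqref{r1} and \eqref{r2} if and only if
\begin{itemize}
\item[(a)] $g_i$ commutes with $a_j$ for $i+2\leq j\leq n$, and
\item[(b)] $a_i^{a_{i-1}}=a_{i+1}$ for $0<i<n$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\langle g_{i+2},\dots,g_n\rangle=\langle a_{i+2},\dots,a_n\rangle$, condition (a) is equivalent to \eqref{r2}. Assume it, and let $0<i<n$. Then $a_{i+2}$ commutes with $g_{i-1}g_i=a_{i-1}a_{i+1}^{-1}$, so the two sides of \eqref{r1} are
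\[
a_{i-1}a_{i+2}^{-1}\qquad\text{and}\qquad
a_ia_{i+2}^{-1}\,g_{i-1}g_i=a_ia_{i-1}a_{i+1}^{-1}a_{i+2}^{-1}.
\]
They agree exactly when $a_ia_{i-1}=a_{i-1}a_{i+1}$, which is (b).
\end{proof}

For $I=\N$ or $I=\Z$, define elements $(y_i)_{i\in I}$ of $F$ by
\[
y_i=x_i\quad\text{if }I=\N,\qquad\qquad y_i=x_0^{1-i}x_1x_0^{i-1}\quad\text{if }I=\Z,
\]
and put $h_i=y_iy_{i+1}^{-1}$. In both cases $y_i=x_i$ for $i\geq1$, and
\begin{equation}\label{y}
y_j^{y_i}=y_{j+1}\quad\text{for }i<j.
\end{equation}
Indeed, when $I=\Z$, conjugation by $x_0$ raises every index by one, so it is enough to know \eqref{y} for positive indices. From \eqref{y} and \eqref{comm} we get
\begin{equation}\label{far}
h_i\text{ commutes with }y_j\quad\text{for }j\geq i+2.
\end{equation}
Thus any consecutive terms $y_m,\dots,y_{m+n}$, taken as $a_0,\dots,a_n$, satisfy (a) and (b). By Lemma \ref{change}, the elements $h_m,\dots,h_{m+n-1},y_{m+n}$ satisfy the relations of $G_n$. The case $I=\N$, $m=0$ gives a homomorphism
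\[
\psi_n:G_n\to F,\qquad g_i\mapsto x_ix_{i+1}^{-1}\ \ (i<n),\qquad g_n\mapsto x_n.
\]
Since $m\in I$ and $n$ are arbitrary, we also get, for $I=\N$ and $I=\Z$, a homomorphism
\[
\pi:G_I\to F,\qquad g_i\mapsto h_i.
\]

The following is \cite[Theorem 3.1]{HP}, where part i) is stated for $n\geq4$.

\begin{theorem}\label{main}
The maps $\psi_n$ and $\pi$ give the following isomorphisms.

\noindent{\bf i)} If $I=\{0,1,\dots,n\}$ with $n\geq3$, then $G_I\cong F$.

\noindent{\bf ii)} If $I=\Z$, then $G_I\cong F'$.

\noindent{\bf iii)} If $I=\N$, then $G_I\cong D$.
\end{theorem}

\begin{proof}
{\bf i)} The elements $a_i=g_i\cdots g_n$, $0\leq i\leq n$, generate $G_n$, and $\psi_n(a_i)=x_i$. They satisfy (a) and (b). For $0<j<n$, the product $a_0a_{j-1}^{-1}=g_0\cdots g_{j-2}$ (empty if $j=1$) commutes with $a_j$, so
\begin{equation}\label{shift}
a_j^{a_0}=a_j^{a_{j-1}}=a_{j+1}\quad\text{for }0<j<n.
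\end{equation}
Also $a_0a_1^{-1}=g_0$ commutes with $a_2$ and $a_3$. As $n\geq3$, Lemma \ref{two} applies to $b_0=a_0$, $b_1=a_1$. It gives a homomorphism $F\to G_n$ with $x_i\mapsto a_i$ for $0\leq i\leq n$. This map and $\psi_n$ are mutually inverse, since they are so on generators.

\smallskip
{\bf ii) and iii)} \emph{The map $\pi$ is injective.} Let $w$ be a word in the $g_i^{\pm1}$ with $\pi(w)=1$. If $I=\Z$, the shift $g_i\mapsto g_{i+1}$ is an automorphism of $G_I$ which $\pi$ carries to conjugation by $x_0$, so we may assume that all indices in $w$ are positive. In either case we now have $\pi(g_i)=x_ix_{i+1}^{-1}$ for every $g_i$ occurring in $w$. Choose $n\geq3$ strictly larger than all these indices. Reading $w$ in $G_n$, we get $\psi_n(w)=\pi(w)=1$. By i), $w=1$ follows from the relations of $G_n$, and these are among the relations of $G_I$.

\smallskip
\emph{The image $H=\langle h_i:i\in I\rangle$ is normal in $F$.} Let $h\in H$ and $i\in I$. By \eqref{far}, some $y_N$ with $N>i$ commutes with $h$. The elements
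\[
u=y_iy_N^{-1}=h_i\cdots h_{N-1},\qquad v=y_N^{-1}y_i=y_iy_{N+1}^{-1}=h_i\cdots h_N
\]
lie in $H$, and hence so do
\[
y_ihy_i^{-1}=uhu^{-1}\qquad\text{and}\qquad y_i^{-1}hy_i=v^{-1}hv.
\]
Thus every $y_i$ normalizes $H$, in particular $x_1=y_1$. So does $x_0$: it equals $y_0$ if $I=\N$, and it permutes the $h_i$ by conjugation if $I=\Z$.

\smallskip
\emph{Identification of $H$.} If $I=\Z$, every $h_i$ is conjugate to the commutator $h_1=x_1x_0^{-1}x_1^{-1}x_0$, so $H\subset F'$. The generators $x_0$ and $x_1$ commute modulo $H$, so $H=F'$. If $I=\N$, then $\chi(h_i)=0$ for all $i$, so $H\subset D$. All the $x_i$ are equal modulo $H$, so each $f\in F$ equals $x_0^{\chi(f)}$ modulo $H$. Therefore $H=D$.
\end{proof}

\begin{remark}
The substitution $g_i\mapsto g_{-i}^{-1}$ preserves the system \eqref{r1}, \eqref{r2}, so $G_{-\N}\cong D$ too. Up to translation, this accounts for every $I$ with at least four elements.
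\end{remark}

\section{Applications}

We first show that the range of $n$ in Theorem \ref{main} cannot be enlarged.

\begin{proposition}
$G_n\cong F$ if and only if $n\geq3$.
\end{proposition}

\begin{proof}
The group $F$ is not abelian, but its finite quotients are. Indeed, in a quotient where $x_0^m=1$ with $m\geq1$ we have $x_{m+1}=x_1$ and $x_{m+2}=x_2$, so $x_1^{x_0}=x_{m+2}=x_{m+1}^{x_1}=x_1$.

On the other hand $G_0\cong\Z$, while $G_1$ and $G_2$ map onto the symmetric group $S_3$. To see this, send $g_1$ to a $3$-cycle $\sigma$ and the remaining generators to one transposition $\tau$. There are no relations in $G_1$. In $G_2$, relation \eqref{r2} is clearly preserved, and \eqref{r1} becomes the identity $\tau\sigma\tau=\sigma^2$.
\end{proof}

Jolissaint \cite{JR} proved that $\mathcal L(F')$ is inner asymptotically abelian. The derivation of this in \cite[Remark 4.3]{HP} needs elements of $F'$ that shift a given finite row of generators, and describes them by their graphs. Our proof supplies such elements as words.

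\begin{proposition}
Let $k,r\geq1$ and $c=g_{-k-1}g_{-k}\cdots g_{k+r+1}\in G_{\Z}\cong F'$. Then $c^{-r}g_jc^r=g_{j+r}$ for $|j|\leq k$.
\end{proposition}

\begin{proof}
In $G_n$, equation \eqref{shift} gives $g_j^{a_0}=(a_ja_{j+1}^{-1})^{a_0}=g_{j+1}$ for $1\leq j\leq n-2$, where $a_0=g_0\cdots g_n$. Take $n=2k+r+2$ and lower all indices by $k+1$. We obtain $g_j^c=g_{j+1}$ for $-k\leq j\leq k+r-1$. Now apply this $r$ times.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Belk} J.~M. Belk, \emph{Thompson's group $F$}, Ph.D. thesis, Cornell University, 2004, arXiv:0708.3609.

\bibitem{CFP} J.~W. Cannon, W.~J. Floyd and W.~R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. (2) \textbf{42} (1996), 215--256.

\bibitem{HP} U.~Haagerup and G.~Picioroaga, \emph{New presentations of Thompson's groups and applications}, J. Operator Theory \textbf{66} (2011), 217--232. Statement numbers refer to arXiv:0812.0037.

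\bibitem{Jol} P.~Jolissaint, \emph{Central sequences in the factor associated with Thompson's group $F$}, Ann. Inst. Fourier (Grenoble) \textbf{48} (1998), 1093--1106.

\bibitem{JR} P.~Jolissaint, \emph{Operator algebras related to Thompson's group $F$}, J. Aust. Math. Soc. \textbf{79} (2005), 231--241.

\end{thebibliography}
\end{document}
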